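\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bx}{{\mathbf x}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Conformal dimension of p.c.f.\ fractals: a short proof]
{A short proof that connected p.c.f.\ fractals with angle separation
have conformal dimension $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a nearly self-similar, post-critically finite graph-directed
system with the angle separation condition. Rao, Wen and Yuan proved that
its attractors have conformal dimension $1$ when they are connected. We give
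a short, self-contained proof. Each attractor is cut into $O(m)$ cylinders.
Those containing a post-critical point keep their ratios, and all the others
receive one common ratio of order $1/m$. The resulting chain metric is
quasisymmetrically equivalent to the original metric and has Hausdorff
dimension at most $1+O(1/\log m)$. Connectedness is needed only for the
lower bound.
\end{abstract}

\maketitle

\section{Introduction}

The notion of quasisymmetry goes back to Beurling and Ahlfors \cite{BA}, and
was carried over to metric spaces by Tukia and V\"ais\"al\"a \cite{TV}.
Two metric spaces $(X,d)$ and $(Y,d')$ are \emph{quasisymmetrically
equivalent} if there are homeomorphisms $f:X\to Y$ and
$\eta:[0,\infty)\to[0,\infty)$ with
$$
\frac{d'(f(x),f(y))}{d'(f(x),f(z))}\le
\eta\left(\frac{d(x,y)}{d(x,z)}\right)
\qquad (x,y,z\in X,\ x\ne z).
$$
Following Pansu \cite{Pansu}, the infimum of $\dim_H Y$ over all such $Y$ is
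called the \emph{conformal dimension} of $X$ and is written $\dim_C X$.

Many finitely ramified fractals are known to have conformal dimension $1$.
Bishop and Tyson \cite{BT} treated the antenna set. The Sierpi\'nski gasket
was treated by Laakso and, together with related sets, by Tyson and Wu
\cite{TW}. Carrasco Piaggio \cite{CP14} gave a general criterion in terms of
local cut points. See also Kinneberg \cite{Kin} and Bonk and Meyer \cite{BM}
for quasiconformal trees, and Kajino and Shimizu \cite[Appendix B]{KS} for
strongly symmetric self-similar sets.

Our purpose is to give an elementary proof of the main theorem of Rao, Wen
and Yuan \cite{RWY}, in the following form.

\begin{theo}\label{thm:main}
The attractors $(M_\ell)_{\ell\in\cL}$ of a nearly self-similar p.c.f.\ GIFS
with the angle separation condition satisfy $\dim_C M_\ell\le 1$.
If $M_\ell$ is connected and is not a single point, then $\dim_C M_\ell=1$.
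\end{theo}

In \cite{RWY} all the $M_\ell$ are assumed connected, and one-point
attractors, which have dimension $0$, are tacitly excluded. We now give the
definitions and describe the method.

\subsection{GIFS and near self-similarity}
Let $(\cL,\Sigma)$ be a finite directed graph. Its vertices are called
\emph{states}, and $\Sigma_\ell$ is the set of edges leaving the state $\ell$.
Our only assumption on the graph is that no $\Sigma_\ell$ is empty.
A \emph{graph-directed iterated function system} (GIFS) consists of compact
metric spaces $X_\ell$ and, for each $e\in\Sigma_\ell$ with terminus $t(e)$,
a contraction $g_e:X_{t(e)}\to X_\ell$; see \cite{MW}. Its
\emph{attractors} are the non-empty compact sets $M_\ell\subset X_\ell$
determined by
$$
M_\ell=\bigcup_{e\in\Sigma_\ell}g_e(M_{t(e)}),\qquad \ell\in\cL.
$$
All the given metrics are denoted by $d$.

A \emph{word} is a directed path $w=e_1\dots e_k$. It has length $|w|=k$,
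terminus $t(w)$, map $g_w=g_{e_1}\circ\dots\circ g_{e_k}$ and
\emph{cylinder} $M_w=g_w(M_{t(w)})$. Every state carries an empty word
$\varepsilon$, whose map is the identity. We say that $w$ \emph{extends} $u$
if $u$ is a prefix of $w$, possibly $w$ itself. Two words with the same origin
are \emph{incomparable} if neither extends the other. The cylinders of the
prefixes of an infinite path $\bx$ have exactly one common point $\pi(\bx)$,
and $\bx$ is called a \emph{coding} of it. Every point of $M_w$ has a coding
that begins with $w$.

\begin{defi}[\cite{RWY}]
The GIFS is \emph{nearly self-similar} if there are $C_0\ge1$ and ratios
$r_e\in(0,1)$ such that, with $r_w=r_{e_1}\cdots r_{e_k}$ and
$r_\varepsilon=1$,
\begin{equation}\label{eq:nss}
C_0^{-1}r_w\,d(x,y)\le d(g_w(x),g_w(y))\le C_0r_w\,d(x,y)
\end{equation}
for all words $w$ and all $x,y\in M_{t(w)}$.
\end{defi}

In that case each $g_w$ is injective on $M_{t(w)}$, and we can fix $A>0$ with
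\begin{equation}\label{eq:diam}
\diam M_w\le Ar_w\quad\text{for every word } w.
\end{equation}

\subsection{Post-critical points and angle separation}
A point of $M_\ell$ is \emph{critical} if it lies in $M_e\cap M_f$ for two
different edges $e,f\in\Sigma_\ell$. Let $\cP$ be the set of infinite paths
obtained from codings of critical points by deleting a non-empty prefix.
The GIFS is \emph{post-critically finite} (p.c.f.) if $h:=\#\cP$ is finite.
The points coded by paths in $\cP$ are \emph{post-critical}, and $P_\ell$
denotes the set of those in $M_\ell$. The points of $P_w:=g_w(P_{t(w)})$ are
the \emph{vertices} of $M_w$.

\begin{defi}[\cite{RWY}]
The \emph{angle separation condition} holds if there is $\theta_0>0$ with the
following property. Whenever $v,w$ have the same origin and
$M_v\cap M_w=\{z\}$,
$$
d(x,y)\ge\theta_0\max\{d(x,z),d(y,z)\}\qquad(x\in M_v,\ y\in M_w).
$$
\end{defi}

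From now on we fix a GIFS as in Theorem \ref{thm:main}.

\subsection{Blocks and chain metrics}
A non-empty word $w$ starting at $\ell$ is a \emph{corner word} if $M_w$
meets $P_\ell$. Fix an integer $m\ge1$. Read an infinite path edge by edge,
and stop as soon as the non-empty word read so far is not a corner word or
has length $m$. The words obtained in this way are called \emph{blocks}, and
$\Delta_m$ is the set of all blocks. Note that corner blocks have length $m$.

No block is a proper prefix of another, and every infinite path splits
uniquely into blocks. Let $\Delta_\ell^*$ be the set of words starting at
$\ell$ that are concatenations of blocks, including $\varepsilon$. If one
such word extends another, it does so by whole blocks.

Assign a \emph{weight} $R_I\in(0,1)$ to each block $I$, and extend $R$
multiplicatively to $\Delta_\ell^*$, with $R_\varepsilon=1$.
A \emph{chain} from $x$ to $y$ in $M_\ell$ consists of points
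$x=x_0,x_1,\dots,x_n=y$ and words $w_1,\dots,w_n\in\Delta_\ell^*$ with
$x_{i-1},x_i\in M_{w_i}$ for each $i$. Its weight is $\sum_iR_{w_i}$.
It is a \emph{block chain} if each $w_i$ is a single block. Define
$$
D(x,y)=\inf\{\text{weights of chains from $x$ to $y$}\}.
$$
We allow $n=0$, so $D$ is a pseudo-metric on $M_\ell$. By definition,
\begin{equation}\label{eq:upper}
D(x,y)\le R_w\qquad(w\in\Delta_\ell^*,\ x,y\in M_w).
\end{equation}

\begin{theo}\label{thm:qs}
Suppose that
\begin{itemize}
\item[(R1)] $R_I=r_I$ for every corner block $I$;
\item[(R2)] in every attractor, each block chain joining two different
post-critical points has weight at least $1$.
\end{itemize}
Then $D$ is a metric on each $M_\ell$, and $(M_\ell,D)$ is quasisymmetrically
equivalent to $(M_\ell,d)$.
\end{theo}

There are only $O(m)$ blocks, and we shall see that (R2) can be met with all
weights $O(1/m)$. This gives Theorem \ref{thm:main}.

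\begin{exam}[Sierpi\'nski gasket]
Let $m\ge2$. The blocks are the three corner words $i^m$ and the $6(m-1)$
words $i^jk$, where $i,k\in\{1,2,3\}$, $k\ne i$ and $1\le j<m$. Thus each
corner is surrounded by $m-1$ layers of two blocks, and a block chain between
two corners passes through at least $2m-2$ layers. Give the corner blocks
weight $2^{-m}$ and the others weight $1/(2m-2)$. Then (R1) and (R2) hold,
and $D$ has Hausdorff dimension at most $\log(6m-3)/\log(2m-2)$, which tends
to $1$.
\end{exam}

\subsection{Relation to earlier proofs}
In \cite{RWY} the new metric is built from graph metrics of successive
orders, which are required to agree exactly. To achieve this equality, the
authors construct spanning dendrites, solve a linear system and identify the
minimal chains. They also need separate reductions for isolated states and
for the case where $M_\ell\setminus P_\ell$ is disconnected. Here a chain may
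use cylinders of all orders at once. This makes \eqref{eq:upper} automatic,
so the inequality (R2) suffices and none of those steps is needed.

Another possible route is to verify the hypotheses of
\cite[Theorem 1.2]{CP14}: doubling, linear connectivity, and uniformly well
spread local cut points. That theorem, however, rests on the
characterization of the Ahlfors regular conformal dimension by combinatorial
moduli, due to Keith--Kleiner and Carrasco Piaggio \cite{CP13}, where the work
of constructing a metric is done. Our proof writes the metric down and uses
no outside result.

Several of the ingredients are borrowed. The set $\Delta_m$ is the corner
evolution of \cite{TW,RWY}. Putting weight $1/m$ on each of $m$ layers around
a point is the idea behind the modulus estimate in \cite{CP14}. Condition
(R1) is the case of exponent $1$ of the boundary condition in
\cite[Theorem 1.2]{RWY}. Lemma \ref{lem:sep} adapts the distance estimate in
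\cite[Section 3]{RWY}, and is akin to the cell separation of Belk and Forrest
\cite{BF}. Chain metrics defined by weights, and the role of comparable
weights on neighbouring cells, are standard; see \cite{CP13,Kig20,BM}.
Admissibility conditions like (R2) are used for Laakso-type spaces in
\cite{AER}. Our contribution is to show that, for p.c.f.\ systems, these ideas
combine into a direct argument with explicit weights.

Section \ref{sec:pcf} contains two basic lemmas on cylinders.
Theorem \ref{thm:qs} is proved in Section \ref{sec:qs}, and
Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{Cylinders of a p.c.f.\ GIFS}\label{sec:pcf}

The first lemma is standard for self-similar sets; compare
\cite[Chapter 1]{Kig01}.

\begin{lem}\label{lem:vertex}
{\rm(i)} If $v$ and $w$ are incomparable, then $M_v\cap M_w\subset P_w$.

{\rm(ii)} If $w$ extends $u$, then $P_u\cap M_w\subset P_w$.

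{\rm(iii)} There are at most $h$ corner words of any given length.
\end{lem}

\begin{proof}
We have $\pi(w\bx)=g_w(\pi(\bx))$. Hence $p\in M_\ell$ is post-critical if and
only if $g_w(p)$ is critical for some non-empty word $w$ ending at $\ell$,
and in that case \emph{every} coding of $p$ belongs to $\cP$.

(i) Write $w=uew'$ and $v=ufv'$ with edges $e\ne f$. If $g_w(q)\in M_v$,
then $g_{ew'}(q)\in M_e\cap M_f$ by the injectivity of $g_u$. So $q$ is
post-critical.

(ii) Write $w=uv$. If $g_w(q)\in P_u$, then $g_v(q)$ is post-critical.
So $g_{u'v}(q)$ is critical for some non-empty $u'$, and $q$ is post-critical.

(iii) A corner word is a prefix of a coding of a post-critical point, hence
of one of the $h$ elements of $\cP$.
\end{proof}

The next lemma is the only place where angle separation is used.

\begin{lem}\label{lem:sep}
There is a constant $c>0$ with the following properties.

{\rm(i)} If $w$ extends $u$ and $z\in P_u\setminus M_w$, then
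$\dist(z,M_w)\ge c\,r_w$.

{\rm(ii)} If $a,b$ have the same origin and $M_a\cap M_b=\emptyset$, then
$$\dist(M_a,M_b)\ge c\min\{r_a,r_b\}.$$
\end{lem}

\begin{proof}
(i) Let $v$ be the longest prefix of $w$ with $z\in M_v$, and let $e$ be the
next edge of $w$. Since $v$ extends $u$, Lemma \ref{lem:vertex}(ii) gives
$z=g_v(p)$ with $p\in P_{t(v)}\setminus M_e$. There are finitely many such
pairs $(p,e)$, so $\dist(p,M_e)$ is bounded below by a positive constant.
By \eqref{eq:nss}, there is a constant $c_1>0$ with
$$\dist(z,M_w)\ge\dist(z,M_{ve})\ge c_1r_v\ge c_1r_w.$$

(ii) Fix $k$ so large that no cylinder $M_w$ with $|w|=k$ contains two
post-critical points. The words $a,b$ are incomparable, so they extend words
$ue$, $uf$ with edges $e\ne f$. Take $x\in M_a$ and $y\in M_b$, and choose
words $v,w$ of length $k$ with $x\in M_{uev}$ and $y\in M_{ufw}$. By
Lemma \ref{lem:vertex}(i),
$$
M_{uev}\cap M_{ufw}\subset P_{ue}\cap M_{uev}=g_{ue}(P_{t(e)}\cap M_v),
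$$
so this intersection has at most one point.

If it is empty, then $M_{ev}$ and $M_{fw}$ are disjoint. They form one of
finitely many pairs of compact sets, so \eqref{eq:nss} gives
$d(x,y)\ge c_2r_u\ge c_2r_a$ for a constant $c_2>0$.

If it is $\{z\}$, then $z\in P_{ue}\cap P_{uf}$, and $z$ cannot lie in both
$M_a$ and $M_b$. Say $z\notin M_a$. Angle separation and part (i) give
$d(x,y)\ge\theta_0d(x,z)\ge\theta_0c_1r_a$.
Thus $c=\min\{c_1,c_2,\theta_0c_1\}$ works.
\end{proof}

\section{Proof of Theorem \ref{thm:qs}}\label{sec:qs}

Fix $m$, weights $R$ satisfying (R1) and (R2), and a state $\ell$. The
constants introduced in this section may depend on $m$ and $R$. We first
extend (R2) to all chains.

\begin{lem}\label{lem:cross}
Let $w\in\Delta_\ell^*$. If a chain joins two different points of $P_w$ and
all its words extend $w$, then its weight is at least $R_w$.
\end{lem}

\begin{proof}
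We use induction on $\max_i|w_i|-|w|$, for all $w$ simultaneously. If some
$w_i$ equals $w$, there is nothing to prove. Otherwise, cut the chain into
maximal pieces whose words all extend the same word $wI$, where $I$ is a
block. Both ends of such a piece lie in $P_{wI}$. This follows from
Lemma \ref{lem:vertex}(i) at a cut, and from Lemma \ref{lem:vertex}(ii) at an
end of the whole chain.

Discard the pieces whose two ends coincide. By induction, each remaining
piece has weight at least $R_wR_I$. The blocks $I$ of these pieces, with the
preimages of their ends under $g_w$, form a block chain joining two different
points of $P_{t(w)}$. So $\sum R_I\ge1$ by (R2), and the total weight is at
least $R_w$.
\end{proof}

For $0<s<1$, let $\Omega_s$ be the set of $w\in\Delta_\ell^*$ such that
$r_w\le s$ and no shorter prefix of $w$ in $\Delta_\ell^*$ has this property.
Different members of $\Omega_s$ are incomparable, and every infinite path
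from $\ell$ has exactly one prefix in $\Omega_s$. With
$\kappa=\min_{I\in\Delta_m}r_I$, we have
\begin{equation}\label{eq:scale}
\kappa s<r_w\le s\qquad(w\in\Omega_s).
\end{equation}

\begin{lem}\label{lem:nbr}
There is $H\ge1$, independent of $s$, such that $R_b\le HR_a$ whenever
$a,b\in\Omega_s$ and $M_a\cap M_b\ne\emptyset$.
\end{lem}

\begin{proof}
Put $\lambda_w=R_w/r_w$. We may assume $a\ne b$. Decompose the two words as
$a=uI_0I_1\cdots I_n$ and $b=uJ_0J_1\cdots J_{n'}$, where $u\in\Delta_\ell^*$,
the $I_j$ and $J_j$ are blocks, and $I_0\ne J_0$. Let $z\in M_a\cap M_b$.

For $1\le j\le n$, the word $v=uI_0\cdots I_{j-1}$ is incomparable with $b$,
so $z\in P_v$. Hence $g_v^{-1}(z)$ is a post-critical point in $M_{I_j}$.
So $I_j$ is a corner block, and $\lambda_{I_j}=1$ by (R1). Therefore
$\lambda_a=\lambda_u\lambda_{I_0}$, and likewise
$\lambda_b=\lambda_u\lambda_{J_0}$. By \eqref{eq:scale},
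$$
\frac{R_b}{R_a}=\frac{r_b}{r_a}\cdot\frac{\lambda_{J_0}}{\lambda_{I_0}}
\le\frac1\kappa\max_{I,J\in\Delta_m}\frac{\lambda_J}{\lambda_I}=:H.
\qedhere
$$
\end{proof}

We can now compare $d$ and $D$ along a single coding.

\begin{lem}\label{lem:compare}
There is $C\ge1$ such that, for all $x\ne y$ in $M_\ell$ and every coding
$\bx$ of $x$:

{\rm(i)} some prefix $a\in\Delta_\ell^*$ of $\bx$ satisfies
$r_a\le Cd(x,y)$ and $D(x,y)\le CR_a$;

{\rm(ii)} some prefix $a\in\Delta_\ell^*$ of $\bx$ satisfies
$d(x,y)\le Cr_a$ and $R_a\le CD(x,y)$.
\end{lem}

\begin{proof}
(i) Put $s=d(x,y)/(c\kappa)$. If $s\ge1$, take $a=\varepsilon$. Otherwise let
$a\in\Omega_s$ be a prefix of $\bx$, and choose $b\in\Omega_s$ with
$y\in M_b$. Then $r_a\le s$ and $d(x,y)<c\min\{r_a,r_b\}$ by
\eqref{eq:scale}. So $M_a$ meets $M_b$, by Lemma \ref{lem:sep}(ii).
Lemma \ref{lem:nbr} now gives $D(x,y)\le R_a+R_b\le(1+H)R_a$.

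(ii) Put $s=d(x,y)/(3A)<1$, and let $a\in\Omega_s$ be a prefix of $\bx$.
Then $d(x,y)\le(3A/\kappa)r_a$. Since $d(x,y)>2As$, \eqref{eq:diam} shows that
\begin{equation}\label{eq:far}
y\notin M_b\quad\text{for every $b\in\Omega_s$ with }
M_a\cap M_b\ne\emptyset.
\end{equation}
Take any chain $x_0,\dots,x_n$, $w_1,\dots,w_n$ from $x$ to $y$. Let $x_i$ be
its last point in $M_a$; then $i<n$ by \eqref{eq:far}. Choose a coding of
$x_i$ that begins with $w_{i+1}$, and let $b$ be its prefix in $\Omega_s$.
Then $x_i\in M_a\cap M_b$, so $R_b\ge R_a/H$. It therefore suffices to show
that the chain has weight at least $R_b$.

This is clear if some word of the chain is a prefix of $b$, so assume that
none is. Then $w_{i+1}$ extends $b$. As $x_{i+1}\in M_b\setminus M_a$, we have
$b\ne a$, and hence $x_i\in P_b$ by Lemma \ref{lem:vertex}(i). Let $j$ be
maximal such that $w_{i+1},\dots,w_j$ all extend $b$. Then $x_j\in M_b$, so
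$j<n$ by \eqref{eq:far}. The word $w_{j+1}$ is incomparable with $b$, so
$x_j\in P_b$ as well. Finally $x_j\ne x_i$, because $x_j\notin M_a$.
By Lemma \ref{lem:cross}, the part of the chain from $x_i$ to $x_j$ has weight
at least $R_b$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:qs}}]
By Lemma \ref{lem:compare}(ii), $D$ is a metric. Choose $0<\alpha\le\beta$
with $r_I^\beta\le R_I\le r_I^\alpha$ for all blocks $I$, and put
$\psi(\tau)=\max\{\tau^\alpha,\tau^\beta\}$. If one of
$a,a'\in\Delta_\ell^*$ extends the other, then cancelling their common
blocks gives
\begin{equation}\label{eq:power}
R_a/R_{a'}\le\psi(r_a/r_{a'}).
\end{equation}
Taking $a'=\varepsilon$ and using Lemma \ref{lem:compare}(i), we get
$D(x,y)\le C\psi(Cd(x,y))$. So the identity $(M_\ell,d)\to(M_\ell,D)$ is
continuous, and by compactness it is a homeomorphism.

Let $y,z\ne x$, and fix a coding of $x$. Take its prefix $a$ given by
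Lemma \ref{lem:compare}(i) for $(x,y)$, and its prefix $a'$ given by
Lemma \ref{lem:compare}(ii) for $(x,z)$. By \eqref{eq:power},
$$
\frac{D(x,y)}{D(x,z)}\le C^2\frac{R_a}{R_{a'}}
\le C^2\psi\left(\frac{r_a}{r_{a'}}\right)
\le C^2\psi\left(C^2\frac{d(x,y)}{d(x,z)}\right).
$$
This is the required inequality, with $\eta(\tau)=C^2\psi(C^2\tau)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We now let $m$ vary. Put $N=\#\Sigma$ and $r^*=\max_{e\in\Sigma}r_e<1$. Every
block is a single edge, or a corner word of length less than $m$ followed by
an edge. Hence Lemma \ref{lem:vertex}(iii) gives
\begin{equation}\label{eq:count}
\#\Delta_m\le(h+1)Nm.
\end{equation}

\begin{lem}\label{lem:long}
There is $\gamma>0$ such that, for all large $m$, every block chain joining
two different post-critical points contains at least $\gamma m$ non-corner
blocks.
\end{lem}

\begin{proof}
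Let the chain have points $p=x_0,\dots,x_n=q$ and blocks $I_1,\dots,I_n$. If a
block occurs twice, we can shorten the chain by passing directly from the
start of its first occurrence to the end of its second. So we may assume that
the blocks are distinct, and then at most $h$ of them are corner blocks.

Put $K=1+A/c$, which does not depend on $m$. If $p\in M_{I_i}$, then $I_i$ is
a corner block, so $|I_i|=m$ and $d(p,x_i)\le A(r^*)^m$. If
$p\notin M_{I_i}$, then Lemma \ref{lem:sep}(i) with $u=\varepsilon$ gives
$d(p,x_{i-1})\ge c\,r_{I_i}$, so
$$
d(p,x_i)\le d(p,x_{i-1})+Ar_{I_i}\le Kd(p,x_{i-1}).
$$
By induction, $d(p,q)\le K^nA(r^*)^m$. There are only finitely many pairs
$p\ne q$, so
$$
n\ge\frac{\log(1/r^*)}{\log K}\,m-B
$$
with $B$ independent of $m$ and of the chain. Thus $n-h\ge\gamma m$ for all
large $m$, where $\gamma=\log(1/r^*)/(2\log K)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
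Take $m$ so large that Lemma \ref{lem:long} applies and
$(r^*)^m\le1/(\gamma m)<1$. For $I\in\Delta_m$ set
$$
R_I=\begin{cases}
r_I,&\text{if $I$ is a corner block},\\
1/(\gamma m),&\text{otherwise}.
\end{cases}
$$
Then (R1) holds by definition, and (R2) holds by Lemma \ref{lem:long}. By
Theorem \ref{thm:qs}, $(M_\ell,D)$ is quasisymmetrically equivalent to
$(M_\ell,d)$.

Every block has weight at most $1/(\gamma m)$. So, by \eqref{eq:upper}, the
words made of $n$ blocks give a cover of $M_\ell$ by at most $(\#\Delta_m)^n$
sets of $D$-diameter at most $(\gamma m)^{-n}$. With \eqref{eq:count} this
yields
$$
\dim_C M_\ell\le\dim_H(M_\ell,D)\le\frac{\log((h+1)Nm)}{\log(\gamma m)}.
$$
Letting $m\to\infty$, we obtain $\dim_C M_\ell\le1$.

Finally, suppose that $M_\ell$ is connected and has more than one point. Then
the same is true of any metric space $Y$ homeomorphic to it. The distance
from a fixed point of $Y$ is a $1$-Lipschitz map onto a non-degenerate
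interval, so $\dim_H Y\ge1$. Hence $\dim_C M_\ell=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AER} R. Anttila, S. Eriksson-Bique and L. Rainio,
\emph{Conformal dimension and its attainment on self-similar Laakso-type
fractal spaces}, arXiv:2601.14241.

\bibitem{BF} J. Belk and B. Forrest,
\emph{Quasisymmetries of finitely ramified Julia sets}, arXiv:2310.17442.

\bibitem{BA} A. Beurling and L. Ahlfors,
\emph{The boundary correspondence under quasiconformal mappings},
Acta Math. \textbf{96} (1956), 125--142.

\bibitem{BT} C. J. Bishop and J. T. Tyson,
\emph{Conformal dimension of the antenna set},
Proc. Amer. Math. Soc. \textbf{129} (2001), 3631--3636.

\bibitem{BM} M. Bonk and D. Meyer,
\emph{Quasiconformal and geodesic trees},
Fund. Math. \textbf{250} (2020), 253--299.

\bibitem{CP13} M. Carrasco Piaggio,
\emph{On the conformal gauge of a compact metric space},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 495--548.

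\bibitem{CP14} M. Carrasco Piaggio,
\emph{Conformal dimension and canonical splittings of hyperbolic groups},
Geom. Funct. Anal. \textbf{24} (2014), 922--945.

\bibitem{KS} N. Kajino and R. Shimizu,
\emph{Contraction properties and differentiability of $p$-energy forms with
applications to nonlinear potential theory on self-similar sets},
arXiv:2404.13668.

\bibitem{Kig01} J. Kigami, \emph{Analysis on Fractals},
Cambridge University Press, 2001.

\bibitem{Kig20} J. Kigami,
\emph{Geometry and Analysis of Metric Spaces via Weighted Partitions},
Lecture Notes in Math. 2265, Springer, 2020.

\bibitem{Kin} K. Kinneberg,
\emph{Conformal dimension and boundaries of planar domains},
Trans. Amer. Math. Soc. \textbf{369} (2017), 6511--6536.

\bibitem{MW} R. D. Mauldin and S. C. Williams,
\emph{Hausdorff dimension in graph directed constructions},
Trans. Amer. Math. Soc. \textbf{309} (1988), 811--829.

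\bibitem{Pansu} P. Pansu,
\emph{Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a
courbure n\'egative},
Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{14} (1989), 177--212.

\bibitem{RWY} H. Rao, Z.-Y. Wen and Q. Yuan,
\emph{Connected p.c.f self-similar fractals satisfying the angle separation
condition have conformal dimension $1$}, arXiv:2303.10320.

\bibitem{TV} P. Tukia and J. V\"ais\"al\"a,
\emph{Quasisymmetric embeddings of metric spaces},
Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{5} (1980), 97--114.

\bibitem{TW} J. T. Tyson and J.-M. Wu,
\emph{Quasiconformal dimensions of self-similar fractals},
Rev. Mat. Iberoam. \textbf{22} (2006), 205--258.

\end{thebibliography}

\end{document}
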